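\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\gt}{\widetilde{\mathfrak g}}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\res}{{\downarrow}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Converse factorization theorems]{Converse factorization theorems for finite-dimensional and affine Lie algebras}
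\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walia used the Spin construction to produce irreducible representations which become tensor products on restriction to any semisimple subalgebra. We prove a converse for every reductive subalgebra of rank at least two in a simple Lie algebra. If the highest weight avoids finitely many hyperplanes, the restricted character is an absolutely irreducible polynomial times a product of one-variable polynomials in the restricted roots. So in any tensor factorization one factor has a character of the same shape as Spin. Its dimension is controlled by the common divisors of the factors in Weyl's dimension formula, and a positive proportion of the irreducible representations do not factor at all.

For untwisted affine Lie algebras we show that a positive proportion of the integrable highest weight representations have no graded factorization in which the subalgebra acts by non-scalars on both factors. We also show that a graded factorization into finite-dimensional pieces, like the ungraded one of Fourier and Littelmann, can exist only on finitely many hyperplanes.
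\end{abstract}
\maketitle

\section*{Introduction}
Let $\g\subset\gt$ be Lie algebras. An irreducible representation $V$ of $\gt$ sometimes splits, as a representation of $\g$, into a tensor product
$$V\res_\g\;\cong\;A\otimes B .$$
Walia \cite{W} calls this the \emph{factorization phenomenon}. We ask how often it happens and what the factors can be.

There are two main sources of examples. Fourier and Littelmann \cite{FL} write integrable highest weight representations of an affine Lie algebra as infinite tensor products over the underlying simple algebra, forgetting the grading. Walia \cite{W}, building on Kostant \cite{Ko} and Panyushev \cite{P}, uses the Spin functor to factor a family of representations along an arbitrary embedding, keeping the grading in the affine case.

The converse results known to us concern the full Cartan subalgebra. Dvornicich and Zannier \cite{DZ} proved that Schur polynomials are irreducible up to factors of Weyl denominator type. Rajan \cite{R} proved this in the ring of invariants for all simple types, apart from some weights of $F_4$ and $G_2$. On a smaller torus there are new factorizations, such as those of Ciucu--Krattenthaler \cite{CK} and Ayyer--Behrend \cite{AB}. Here we treat all reductive subalgebras of rank at least two.

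We begin with Walia's example, using the following notation:
\begin{itemize}
\item $\gt$ is a simple complex Lie algebra of rank $r$, with Weyl group $W$.
\item $R\supset R^+$ are its roots and positive roots, and $\alpha_1,\dots,\alpha_r$ the simple roots.
\item $Q\subset P$ are the root and weight lattices, and $\rho$ is the half sum of $R^+$.
\item $V(\lambda)$ is the irreducible representation of highest weight $\lambda$.
\item $n_\alpha=(\lambda+\rho)(\alpha^\vee)$, for $\alpha\in R^+$, are the factors in the numerator of Weyl's formula for $\dim V(\lambda)$.
\item $\Gamma(\lambda)=\prod\gcd(n_\alpha,n_\beta)$, over all pairs of distinct positive roots.
\end{itemize}
For $\lambda=2\mu+\rho$, Weyl's character formula gives
$$\Char V(\lambda)=(\Char V(\mu))^{(2)}\cdot e^\rho\prod_{\alpha\in R^+}(1+e^{-\alpha}),$$
where $(2)$ doubles all exponents. On a semisimple subalgebra $\g$, the factors $1+e^{-\alpha}$ which come from $\g^\perp$ make up a multiple of the reduced Spin representation of $\g^\perp$, and this splits off as a tensor factor. The example has two features. The character of the Spin factor is a product of one-variable polynomials in the restricted roots. And the factorization is accompanied by a congruence, since all the $n_\alpha$ are even.

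We prove that both features are forced once $\lambda$ avoids finitely many hyperplanes. The idea is that the restricted Weyl numerator has boundedly many terms, whose exponents are the images of the vertices of one fixed polytope. This polytope has no Minkowski decomposition, and the resulting irreducibility survives restriction. For affine algebras we apply the finite-dimensional theorem to all the top eigenspaces of a representation and compare them.

The theorems are stated in \S\ref{finite} and \S\ref{affine}, and \S\ref{special} discusses their hypotheses. In \S\ref{tools} we state the auxiliary results on polytopes and sparse polynomials. All proofs are in \S\ref{proofs}.

\section{Main results}
\subsection{Background}
Throughout, $\g\subset\gt$ is the Lie algebra of a reductive algebraic subgroup of \emph{rank at least two}; a torus is allowed. Let $\ft$ be a Cartan subalgebra of $\g$, contained in that of $\gt$. It is assumed to act diagonalizably on all representations. Let $\xi$ denote restriction of weights to $\ft$, and put $X=\xi(Q)$.

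If $V(\lambda)\res_\g\cong A\otimes B$, the weights of each factor lie in one coset of $X$. So we regard all characters as elements of $\Z[X]$, up to a monomial factor. We write $h(1)$ for the sum of the coefficients of $h\in\Z[X]$. A \emph{binomial} is an irreducible element of $\C[X]$ whose Newton polytope is a segment. Up to a unit it is $e^\gamma-c$, with $\gamma$ primitive.

\begin{defn}{\bf(Product type)}
An element of $\Z[X]$ is of product type if, up to a monomial, it equals $\prod_\gamma u_\gamma(e^\gamma)$. Here $u_\gamma\in\Z[z]$, and $\gamma$ runs over primitive vectors parallel to nonzero restricted roots $\xi\alpha$. A representation is of product type if its character is.
\end{defn}

\begin{defn}{\bf(Generic weight)}
A dominant weight is $b$-generic if its numbers $n_{\alpha_i}$ satisfy no nontrivial relation $\sum_i c_in_{\alpha_i}=0$ with $c_i\in\Z$ and $|c_i|\le b$.
\end{defn}

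The weights which are not $b$-generic lie on finitely many hyperplanes. Densities refer to the dominant weights with all labels $\lambda(\alpha_i^\vee)\le T$, as $T\to\infty$.

\subsection{Converse theorems for simple Lie algebras}\label{finite}
For later use we state the first theorem for an arbitrary map $\xi$.

\begin{thm}\label{t1}
Let $\xi:Q\to X$ be a homomorphism to a lattice, with image of rank at least two. There is a constant $b$ such that, for every $b$-generic $\lambda$,
$$\xi\big(e^{-\lambda}\Char V(\lambda)\big)=u\cdot f\qquad\text{in }\Z[X],$$
where:
\begin{enumerate}
\item $f$ is primitive, irreducible over $\C$, and not a binomial;
\item $u$ is of product type, and $u(1)$ divides $\Gamma(\lambda)^{|R^+|}$.
\end{enumerate}
\end{thm}

Call a representation \emph{prime} if it is not a tensor product of two representations of dimension greater than one.

\begin{thm}\label{t2}
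There is a constant $b$, depending only on $\g\subset\gt$, for which the following hold.
\begin{enumerate}
\item If $\lambda$ is $b$-generic and $V(\lambda)\res_\g\cong A\otimes B$, then one of the factors is of product type and has dimension dividing $\Gamma(\lambda)^{|R^+|}$.
\item If $\lambda$ is $b$-generic and $\dim V(\lambda)$ is coprime to $\Gamma(\lambda)$, then $V(\lambda)\res_\g$ is prime. These weights have positive lower density.
\item For each $\varepsilon>0$ there is $D$ such that, outside a set of weights of upper density less than $\varepsilon$, in every factorization $V(\lambda)\res_\g\cong A\otimes B$ one factor has dimension at most $D$.
\end{enumerate}
\end{thm}

\subsection{Converse theorems for affine Lie algebras}\label{affine}
Let
$$\gh=\gt\otimes\C[t,t^{-1}]\oplus\C K\oplus\C d,$$
with simple roots $\alpha_0,\dots,\alpha_r$ and minimal imaginary root $\delta$. Let $V(\Lambda)$ be an irreducible integrable highest weight representation, with $\Lambda$ taken modulo $\C\delta$. A \emph{graded} representation of $\g$ is a representation of $\g\oplus\C d$ on which $\ft\oplus\C d$ acts diagonalizably.

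Put $n_\alpha=(\Lambda+\hat\rho)(\alpha^\vee)$, and define $b$-generic weights using all $r+1$ simple roots. Let $\Gamma(\Lambda)$ be the product of $\gcd(n_\alpha,n_\beta)$ over pairs of distinct positive roots, each supported on a proper subdiagram. This is a finite product. For a proper subdiagram $I$, let $V_I(\Lambda)$ be the irreducible representation of the semisimple algebra of type $I$ with labels $\Lambda(\alpha_i^\vee)$, $i\in I$.

\begin{thm}\label{t3}
There is a constant $b$ with the following property. Let $\Lambda$ be $b$-generic with all labels positive, and suppose that $\dim V_I(\Lambda)$ is coprime to $\Gamma(\Lambda)$ for every proper subdiagram $I$. Then in any graded factorization
$$V(\Lambda)\res_{\g\oplus\C d}\;\cong\;A\otimes B,$$
the algebra $\g$ acts by scalars on one of the factors. These weights have positive lower density.
\end{thm}

Factors with a scalar action cannot be excluded: if $\g$ is a torus, the Fock space of the Heisenberg subalgebra always splits off.

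Walia factors $V(\hat\rho)$ into infinitely many finite-dimensional graded representations. As there, an infinite tensor product means the direct limit along chosen invariant vectors of degree zero. The next theorem shows that such a graded form of the Fourier--Littelmann factorization is exceptional.

\begin{thm}\label{t4}
There is a constant $b$ such that, for $b$-generic $\Lambda$, the restriction $V(\Lambda)\res_{\g\oplus\C d}$ is not a tensor product of finite-dimensional graded representations.
\end{thm}

\subsection{Special cases}\label{special}
\subsubsection{Spin factors}
Walia's weights $2\mu+\rho$ have density $2^{-r}$, and they factor on every proper semisimple subalgebra. So the coprimality condition in Theorem \ref{t2}(2) cannot be dropped.

\subsubsection{Principal specialization}
Take $\gt=\mathfrak{sl}_3$ and the rank one subalgebra $\C\rho^\vee$. The restricted character is $[m][n][m+n]/[2]$, where $m=n_{\alpha_1}$, $n=n_{\alpha_2}$ and $[k]=1+q+\dots+q^{k-1}$. One of $m,n,m+n$ is even, so this is a product of three polynomials with nonnegative coefficients. Thus Theorem \ref{t2} fails in rank one.

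\subsubsection{Folding}
Take $\mathfrak{sp}_4\subset\mathfrak{sl}_4$ and $\lambda+\rho=(l_1,l_2,-l_2,-l_1)$ with integers $l_i$. As in \cite{CK,AB}, the restricted numerator is
$$\pm\det(x_j^{l_i}+x_j^{-l_i})\,\det(x_j^{l_i}-x_j^{-l_i}).$$
For generic $(l_1,l_2)$ each determinant has a non-binomial factor, by Propositions \ref{p1} and \ref{p2} below in type $B_2$. So some hyperplanes must be removed in Theorem \ref{t1}. We do not determine which ones, and we give no value for $b$.

\section{Orbit polytopes and sparse polynomials}\label{tools}
\subsection{The orbit polytope}
A polytope $\Pi$ is \emph{indecomposable} if each of its Minkowski summands is a translate of a multiple of $\Pi$.

\begin{propn}\label{p1}
Let $R$ be an irreducible root system, and let $\xi:P_\R\to X_\R$ be a linear map of rank at least two. Then
$$\Pi=\conv\{\xi w:w\in W\}\subset\Hom(P_\R,X_\R)$$
is indecomposable and has a triangular face. Each $\xi w$ is a vertex of $\Pi$.
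\end{propn}

For injective $\xi$ in type $A$ this is the Birkhoff polytope, known to be indecomposable \cite{HPS}. Our proof uses triangular faces in the manner of Shephard \cite{S}.

\subsection{Sparse polynomials}
\begin{propn}\label{p2}
Let $\cA\subset\Z^n$ be the vertex set of an indecomposable polytope with a triangular face. There is a constant $b$ with the following property. Let $\varphi:\Z^n\to\Z^s$ be a homomorphism which kills no nonzero vector with entries in $[-b,b]$, and suppose that $\varphi(\cA)$ is not collinear. Then, for all nonzero $c_a\in\C$, the polynomial $\sum_{a\in\cA}c_ae^{\varphi(a)}$ has exactly one non-binomial irreducible factor, counted with multiplicity.
\end{propn}

Amoroso and Sombra \cite{AS} conjectured statements of this kind for a fixed polynomial. They proved them for two variables of which one has bounded degree, using \cite{FMZ}. We need uniformity in the coefficients and know no published source, so we include a proof. It rests on four lemmas in two variables.

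Write $z^a=x^{a_1}y^{a_2}$, $\theta_x=x\partial_x$, $\theta_y=y\partial_y$, and $\theta^a=\theta_x^{a_1}\theta_y^{a_2}$. The Newton polygon of $G$ is $\Delta(G)$, and $|\Delta|$ denotes area. Let $f$ be irreducible and not a binomial. Let $C_f$ be the smooth projective model of the curve $f=0$, and let $v_f$ be the order of vanishing along it. The degree of a function on $C_f$ is its number of poles.

Put $\|a\|_f=\deg(z^a|_{C_f})$. This is the width of $\Delta(f)$ for the functional $\det(a,\cdot)$, as one sees by reducing to $a=(1,0)$. Since $\Delta(f)$ lies in the intersection of two strips,
\begin{equation}\label{strip}
|\det(a,a')|\cdot|\Delta(f)|\le\|a\|_f\,\|a'\|_f .
\end{equation}
Let $\Delta$ be a lattice polygon containing a translate of $\Delta(f)$, and put $\Omega=\Delta-\Delta$. Choose vertices $a,a'$ of $\Omega$ with $|\det(a,a')|$ maximal. Then $\Omega\subset[-1,1]a+[-1,1]a'$. Two chords of $\Delta$ have determinant at most $2|\Delta|$, so
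\begin{equation}\label{chord}
\tfrac14|\Delta|\le|\det(a,a')|\le2|\Delta|,\qquad \|a\|_f,\ \|a'\|_f\le2|\Delta| .
\end{equation}
Let $E(\Delta)$ be the sum of the pole divisors of $z^{\pm a}$ and $z^{\pm a'}$ on $C_f$. It has degree at most $8|\Delta|$. A polynomial with exponents in $M\Omega$ has poles bounded by $M\,E(\Delta)$.

A \emph{circuit} on $C_f$ is a set of monomials whose restrictions to $C_f$ are minimally linearly dependent over $\C$.

\begin{lemma}\label{l1}
Let $z^{a_1},\dots,z^{a_N}$ be a circuit on $C_f$. Let $g\in\C(x,y)$ have $v_f(g)=j\ge1$. Suppose that the poles of all $\theta^ag|_{C_f}$ with $|a|\le Nj$ are bounded by an effective divisor $E$. Then
$$j\,\|a_i-a_l\|_f\le c\deg E\qquad\text{for all }i,l,$$
where $c$ depends only on $N$.
\end{lemma}

Taking $g=f$, normalized to have a constant term, we obtain
\begin{equation}\label{BM}
\|a_i-a_l\|_f\le c\,|\Delta(f)| .
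\end{equation}
This case also follows from Brownawell--Masser \cite{BM}, whose Wronskian method we use.

\begin{lemma}\label{l2}
Consider a homogeneous linear system with $k$ unknowns at each point of a finite set $Z\subset\Z^2$. Suppose that each equation involves only the points of one translate of a fixed set $\Sigma$, with $\#\Sigma\le n$. For $\eta>0$ there is $B(n,\eta)$ such that the solutions supported on at most $B(n,\eta)$ points span a subspace of codimension at most $\eta k\,\#Z$ in the space of solutions.
\end{lemma}

This is a tiling argument of a kind familiar from amenable groups; compare \cite{E}.

\begin{lemma}\label{l3}
Let $\Psi\in\C[x^{\pm1},y^{\pm1}][T]$ be nonzero, with degree at most $D$ in $T$ and at most $n$ terms. Each coefficient of a monic factor of $\Psi$ over $\C(x,y)$ is a ratio of two polynomials with at most $B(D,n)$ terms.
\end{lemma}

With $x$ alone in place of $x,y$, this is the theorem of Fuchs, Mantova and Zannier \cite[Theorem 2.3]{FMZ}, which we quote.

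\begin{lemma}\label{l4}
Let $F$ have $N$ terms, and let $f_1,\dots,f_m$ be its distinct non-binomial irreducible factors, with $m\ge2$. Suppose that, for each $i$, the monomials of $F$ form a circuit on $C_{f_i}$ and $f_i\nmid\theta_xF$. Then some polynomial with at most $B(N)$ terms has different orders along $f_1$ and $f_2$.
\end{lemma}

The dimension count in its proof is modelled on the finiteness of formal functions along a curve with positive normal bundle \cite{H}.

\section{Proofs}\label{proofs}
\subsection{Proof of Lemma \ref{l1}}
Let $\partial=x\,d/dx$ on $C_f$, and put $\phi_k=\partial^{k-1}(\partial y/y)$ for $k\ge1$. Take logarithmic coordinates $(t,u)$ centred at a general point of the curve. The curve is then $u=\phi(t)=\sum_k\phi_kt^k/k!$, and
$$g=(u-\phi(t))^j(\sigma+\text{higher terms}),\qquad \sigma=\theta_y^jg/j!\ne0 .$$
For $k\le N$, substitute $u=\sum_{i<k}\phi_it^i/i!$. The coefficient of $t^{kj}$ becomes $\sigma(-\phi_k/k!)^j$. By Taylor's formula it is also a combination of the $\theta^ag$ with $|a|\le kj$, whose coefficients are polynomials of degree at most $kj$ in $\phi_1,\dots,\phi_{k-1}$. As $\deg\sigma\le\deg E$, we get
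$$j\deg\phi_k\le2\deg E+kj\sum_{i<k}\deg\phi_i .$$
By induction, $j\deg\phi_k\le c\deg E$ for $k\le N$.

Next, $\partial^iz^{a_l}=p_{il}z^{a_l}$, where $p_{il}$ is a polynomial of degree at most $i$ in $\phi_1,\dots,\phi_i$. Any $N-1$ of our monomials have nonzero Wronskian. So all maximal minors of $(p_{il})_{0\le i\le N-2}$ are nonzero. Differentiating the relation $\sum c_lz^{a_l}=0$ shows that $(c_lz^{a_l})$ is in the kernel of this matrix. Hence $z^{a_i-a_l}$ is a constant times a ratio of two minors, and its degree is at most $N^2\sum_{k\le N}\deg\phi_k$. \qed

\subsection{Proof of Lemma \ref{l2}}
Let $D_t$ be the $t$-fold sum of $\Sigma-\Sigma$. Since $\#D_t\le(t+1)^{n^2}$, there is $t\ge1$, bounded in terms of $n$ and $\eta$, with $\#D_{t+1}\le(1+\eta)\#D_{t-1}$.

Order $Z+D_{t+1}$ at random, and attach to $z\in Z$ the first point of $z+D_t$. This partitions $Z$ into cells with at most $\#D_t$ points. Call $z$ good if the first point of $z+D_{t+1}$ lies in $z+D_{t-1}$. In that case all of $Z\cap(z+D_1)$ lies in the cell of $z$. Each point is good with probability at least $1-\eta$, so some order has at most $\eta\,\#Z$ bad points.

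The solutions which vanish at the bad points have codimension at most $\eta k\,\#Z$. An equation which involves a good point involves only its cell. So the restrictions of such a solution to the cells are again solutions, and it is their sum. \qed

\subsection{Proof of Lemma \ref{l3}}
Write the coefficient as $g_1/g_2$, where $g_1,g_2\in\C[x,y]$ have degree at most $h$. Substitute $y=x^k$ with $k$ large. By the one-variable theorem,
$$g_1(x,x^k)\,q(x)=g_2(x,x^k)\,p(x),$$
where $p$ and $q\ne0$ have boundedly many terms, independently of $k$. For large $k$ their exponents miss $h$ consecutive classes modulo $k$. So we may write each exponent as $i+ki'$, with $i$ in a fixed interval of $k-h$ integers. Replacing $x^{i+ki'}$ by $x^iy^{i'}$ gives polynomials $\tilde p,\tilde q$. The $x$-exponents of $g_1\tilde q-g_2\tilde p$ lie in an interval of $k$ integers, where the substitution is injective. Hence $g_1/g_2=\tilde p/\tilde q$. \qed

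\subsection{Proof of Lemma \ref{l4}}
The letter $c$ denotes constants depending only on $N$, and \emph{bounded} means at most $c$. We use an integer $\kappa$, sufficiently large in terms of $N$. \emph{Large} means at least $\kappa/c$. A polynomial is \emph{sparse} if its number of terms is bounded in terms of $N$ and $\kappa$; this bound is increased finitely many times below.

Write $v_i=v_{f_i}$ and $C_i=C_{f_i}$. We suppose that $v_1=v_2$ on sparse polynomials and derive a contradiction.

\subsubsection*{Step 1: Levels}
We may assume that $F$ has a constant term. Put $\Delta=\Delta(F)$, $\fa=|\Delta|$ and $\Omega=\Delta-\Delta$. Let $\cL_M$ be the space of polynomials with exponents in $M\Omega$. By Pick's formula, $M^2\fa\le\dim\cL_M\le cM^2\fa$ for integers $M\ge1$.

By \eqref{strip}, \eqref{chord} and \eqref{BM}, we have $|\Delta(f_i)|\ge\fa/c$, and some difference $a$ of exponents of $F$ has $\|a\|_{f_i}\ge\fa/c$. Comparing areas, we see that $m$ is bounded and that
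\begin{equation}\label{ord}
v_i(G)\le cM\qquad(0\ne G\in\cL_M).
\end{equation}

Put $J=\theta_xF$ and $k=N\kappa+1$. Let $E_i$ be $E(\Delta)$ plus the zero divisor of $J$ on $C_i$, so that $\deg E_i\le16\fa$. Say that $g\in\C(x,y)$ has \emph{level} $M$ if, for each $i$, it is regular along $f_i$ and all $\theta^ag|_{C_i}$ with $|a|<k$ have poles bounded by $ME_i$. Levels add under products, and the elements of $\cL_M$ have level $M$.

By Lemma \ref{l1}, a function of level $M$ has either $v_i(g)\le cM$ or $v_i(g)>\kappa$. Suppose that $v_i(g)\ge j$, where $j\le\kappa$. Then $v_i(g)>j$ exactly when $\theta_y^jg$ vanishes on $C_i$, and this imposes at most $\deg(ME_i)+1$ linear conditions. We conclude that there is $c_0=c_0(N)$ with the following property:
\begin{quote}
$(*)$ In any space of functions of level $M$, those with $v_i>\kappa$ for all $i$ form a subspace of codimension at most $c_0M^2\fa$.
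\end{quote}

\subsubsection*{Step 2: Algebraic approximations}
Fix a bounded integer $D\ge4c_0$. For $g$ of level $2$, let $\cP(g)$ be the space of all
$$\Psi=\sum_{l=0}^D\psi_lT^l,\qquad\psi_l\in\cL_{2D},$$
such that $v_i(\Psi(g))>\kappa$ for all $i$. Since $\Psi(g)$ has level $4D$, statement $(*)$ gives
$$\dim\cP(g)\ge4(D+1)D^2\fa-16c_0D^2\fa\ge\fa .$$

Extend each $v_i$ to an algebraic closure $\Bbbk$ of $\C(x,y)$. An element of $\Bbbk$ has \emph{size} $M$ if it is a root of a nonzero polynomial of degree at most $M$ with coefficients in $\cL_M$. Resultants show that sums of two elements of bounded size have bounded size. By \eqref{ord}, a nonzero element of bounded size has bounded $|v_i|$. So an element of bounded size with large $v_i$ is zero.

Factor a nonzero $\Psi\in\cP(g)$ over $\Bbbk$. By \eqref{ord}, it has a root $\iota_i(g)$ with $v_i(g-\iota_i(g))$ large. This is the only element of bounded size with that property. Hence it does not depend on $\Psi$, and the map $\iota_i$ is $\C$-linear. Each $\iota_i(g)$ has degree at most $D$ over $\C(x,y)$.

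\subsubsection*{Step 3: A sparse linear system}
Let $\cV$ be the space of functions $g=G/J^{2k}$, with $G\in\cL_{2k+1}$, for which there exist $G_a\in\cL_2$ such that
\begin{equation}\label{jets}
\theta^ag=G_a/J\quad\text{on every }C_i\qquad(|a|<k).
\end{equation}
All such functions have level $2$.

Let $U$ be the product of the edge polynomials of $F$. It is sparse, prime to each $f_i$, and divisible by $F/(f_1\cdots f_m)$. Write $\theta^a(G/J^{2k})=\mathcal D_a(G)/J^{2k+|a|}$, where $\mathcal D_a$ is a linear differential operator with sparse coefficients. Then \eqref{jets} is equivalent to
$$U\big(\mathcal D_a(G)-J^{2k+|a|-1}G_a\big)=FH_a$$
for some polynomials $H_a$. These lie in $\cL_{M'}$, with $M'$ bounded in terms of $N$ and $\kappa$. Comparing coefficients gives a system in $(G,G_a,H_a)$ of the kind considered in Lemma \ref{l2}, with $\#Z\le cM'^2\fa$.

Put $G_*=(F/f_1)\,\theta_xf_1\in\cL_1$. Then $G_*/J$ equals $1$ on $C_1$ and $0$ on the other $C_i$. Choose a polynomial $\pi$ of degree less than $2k$ with $\pi\equiv0\bmod T^k$ and $\pi\equiv1\bmod(T-1)^k$. Put $\epsilon=\pi(G_*/J)$. For $h\in\cL_1$ the function $h\epsilon$ lies in $\cV$, with $G_a=G_*\,\theta^ah$. Moreover
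$$\iota_1(h\epsilon)=h,\qquad\iota_2(h\epsilon)=0 .$$
These solutions form a space of dimension at least $\fa$. Let $\cV_0\subset\cV$ be the span of the elements with sparse numerator $G$. By Lemma \ref{l2} with $\eta$ small enough, $h\epsilon\in\cV_0$ for some $h\ne0$.

\subsubsection*{Step 4: If $g\in\cV$ has sparse numerator, $\iota_1(g)$ and $\iota_2(g)$ are conjugate}
The condition $\Psi\in\cP(g)$ is equivalent to
$$U^{\kappa+1}\sum_l\psi_lG^lJ^{2k(D-l)}=F^{\kappa+1}H$$
for some polynomial $H$. This is again a system as in Lemma \ref{l2}, and its solutions have dimension at least $\fa$. So $\cP(g)$ contains a nonzero sparse $\Psi$.

Let $\mu$ be the monic minimal polynomial of $\iota_1(g)$ over $\C(x,y)$. It divides $\Psi$. By Lemma \ref{l3}, $\mu(g)$ is a ratio of sparse polynomials. Our supposition therefore gives $v_1(\mu(g))=v_2(\mu(g))$.

Now $\mu(g)=\prod(g-\zeta)$ over the roots $\zeta$ of $\mu$. Every factor has $v_1\ge-c$, and one has large $v_1$. So $v_2(\mu(g))$ is large, and hence $v_2(g-\zeta)$ is large for some root $\zeta$. This root has bounded size, so it equals $\iota_2(g)$.

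\subsubsection*{Step 5: Conclusion}
The field generated over $\C(x,y)$ by $\iota_2(\cV_0)$ is a finite extension. It has finitely many intermediate fields, so the vector space $\iota_2(\cV_0)$ contains a primitive element. Thus the field has at most $D$ embeddings $\sigma$ in $\Bbbk$ over $\C(x,y)$.

Suppose that no $\sigma$ satisfies $\sigma\iota_2=\iota_1$ on $\cV_0$. For each $\sigma$ choose one of the sparse generators of $\cV_0$ on which this fails. A general linear combination of these at most $D$ generators has sparse numerator, and the equation fails on it for every $\sigma$. This contradicts Step 4.

So $\sigma\iota_2=\iota_1$ on $\cV_0$ for some $\sigma$. Applying this to $h\epsilon$ gives $h=0$, a contradiction. \qed

\subsection{Proof of Proposition \ref{p1}}
Identify $P_\R$ with its dual by an invariant inner product. For $\eta\in X_\R^*$ we also write $\eta$ for $\eta\circ\xi$. Let $R_0=R\cap\ker\xi$, with Weyl group $W_0$. Then $\xi w=\xi w'$ exactly when $W_0w=W_0w'$.

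Choose $\eta_0\in X_\R^*$ orthogonal to no root outside $R_0$, and choose the simple roots so that $\eta_0$ is dominant. Composition with $\eta_0$ maps the points $\xi w$ bijectively onto $W\eta_0$. This orbit lies on a sphere, so all the $\xi w$ are vertices.

For a set $I$ of nodes, put $\Pi_{I,w}=\conv\{\xi uw:u\in W_I\}$. This is the face on which $L\mapsto\eta_0(L\mu)$ is maximal, where $w\mu$ is dominant with stabilizer $W_I$. It is affinely isomorphic to the polytope attached to $R_I$ and the restriction of $\xi$. Call a node $i$ \emph{live} if $\xi\alpha_i\ne0$. For live $i$ the face $\Pi_{\{i\},w}$ is an edge, and these edges connect all the vertices.

Let $\Pi_1$ be a summand of $\Pi$. The face of $\Pi_1$ corresponding to an edge $e$ is a translate of $\tau(e)e$, for some $\tau(e)\ge0$. The function $\tau$ is constant on the edges of any triangular face. Put $\tau(w,i)=\tau(\Pi_{\{i\},w})$. It suffices to show that $\tau(w,i)$ is constant and to find a triangular face. We use induction on the rank of $R$.

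\subsubsection*{Case 1: Whichever leaf of the Dynkin diagram is deleted, $\xi$ has rank at least two on the rest}
Delete two different leaves in turn, obtaining connected diagrams $I$ and $I'$. By induction each $\Pi_{I,w}$ and $\Pi_{I',w}$ has a triangular face, and $\tau$ is constant on its edges. The diagram $I$ has two live nodes, so there is a live $i\in I\cap I'$. Then $w\mapsto\tau(w,i)$ is left invariant under $W_I$ and $W_{I'}$, hence constant. Every live node lies in $I$ or $I'$, so we are done.

\subsubsection*{Case 2: For some leaf $a$, the map $\xi$ has rank one on the remaining diagram $I$}
Then $a$ is live, and some $\eta\in X_\R^*$ is a positive multiple of the fundamental weight of $a$. Composition with $\eta$ projects $\Pi$ onto $\Pi'=\conv(W\eta)$. The face over the vertex $w^{-1}\eta$ is $\Pi_{I,w}$. The face over the edge $[w^{-1}\eta,w^{-1}s_a\eta]$ is
$$\Pi^w=\conv(\Pi_{I,w}\cup\Pi_{I,s_aw}).$$
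The image of $\Pi_1$ is a summand of $\Pi'$. Let $\tau'(w)$ be its ratio on that edge. Every edge of $\Pi^w$ joining the two ends has $\tau=\tau'(w)$. In particular, $\tau(w,a)=\tau'(w)$.

Let $x_0$ span $\xi(\R R_I)$. The face $\Pi_{I,w}$ is a copy of the convex hull of a nonzero $W_I$-orbit in $\R R_I$. So each of its edges is parallel to a map $\mu\mapsto(w\mu,\beta)x_0$ with $\beta\in R_I$; we say that the edge has type $\beta$. The edges of $\Pi_{I,s_aw}$ are parallel to the maps $\mu\mapsto(w\mu,s_a\beta')x_0$ with $\beta'\in R_I$.

Let $e$ be an edge of $\Pi_{I,w}$ of type $\beta$, with $(\beta,\alpha_a)\ne0$. Then $s_a\beta\notin\R R_I$, so no edge of the other end is parallel to $e$. Hence a general functional exposing $e$ in $\Pi_{I,w}$ exposes a vertex of the other end. Add a functional which is constant on each end, so as to make the two maxima equal. This exposes a triangular face containing $e$, and so $\tau(e)=\tau'(w)$.

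Replacing $w$ by $uw$, with $u\in W_I$, keeps $\Pi_{I,w}$ and changes the type to $u\beta$. Therefore, for an edge $e$ of $\Pi_{I,w}$ of any type $\beta$,
\begin{equation}\label{tie}
\tau(e)=\tau'(uw)\qquad\text{whenever }u\in W_I\text{ and }(u\beta,\alpha_a)\ne0 .
\end{equation}
Such $u$ exists, because $W_I$ is irreducible and $\alpha_a$ is not orthogonal to $R_I$. So a triangular face exists, and it remains to show that $\tau'$ is constant.

Let $a'$ be the neighbour of $a$. For $i\ne a'$, the elements $w$ and $s_iw$ give the same edge of $\Pi'$, so $\tau'(s_iw)=\tau'(w)$. If the bond from $a$ to $a'$ is simple, then $w^{-1}\{\eta,s_a\eta,s_{a'}s_a\eta\}$ spans a triangular face of $\Pi'$. This gives $\tau'(s_{a'}w)=\tau'(w)$. If the bond is multiple, then $I$ is simply laced, so $\Pi_{I,w}$ has an edge of type $\alpha_{a'}$. We get the same equality from \eqref{tie} with $u=1$ and $u=s_{a'}$. \qed

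\subsection{Proof of Proposition \ref{p2}}
Suppose that for each $j$ there is a counterexample $F_j$, with map $\varphi_j$, for $b=j$.

\subsubsection*{Reduction to two variables}
Choose a surjection $\Z^s\to\Z^2$ whose composite with $\varphi_j$ still kills no nonzero vector with entries in $[-j,j]$. We also require that the Newton polytopes of $F_j$ and of its non-binomial factors have two-dimensional images. These are finitely many nonvanishing conditions, so they can be met.

Take coordinates in which this surjection is the projection to the first two. Regard $F_j$ as a polynomial in two variables over the algebraic closure of $\C(x_3,\dots,x_s)$, a field isomorphic to $\C$. Binomials become units or products of binomials. By Gauss's lemma, a non-binomial irreducible factor splits into conjugate factors. These have the same Newton polygon, so they are not binomials. Thus we still have a counterexample, and we may assume $s=2$.

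\subsubsection*{The limit polynomial}
Fix a nonprincipal ultrafilter on the indices $j$; ``almost all'' refers to it. Let $\K$ and $\mathbb X$ be the ultrapowers of $\C$ and $\Z^2$. The group algebra $\mathcal S=\K[\mathbb X]$ consists of the classes of sequences of polynomials with a bounded number of terms. The maps $\varphi_j$ define an embedding $\Z^n\subset\mathbb X$. The $F_j$ define an element $F\in\mathcal S$ with support $\cA$.

Let $Y\subset\mathbb X$ be a finitely generated subgroup containing $\Z^n$. We claim that $F$ is irreducible in $\K[Y]$. Newton polytopes add under products. So, by indecomposability, a proper factorization of $F$ would give a proper factorization of its polynomial on the triangular face. That polynomial is a trinomial with affinely independent exponents. It is irreducible in every lattice, since Fermat curves are irreducible. This proves the claim.

If almost all $F_j$ were products of binomials, each would be a product of at least two of its edge polynomials, up to a unit. This would factor $F$ in $\mathcal S$. So almost all $F_j$ have at least two non-binomial factors, counted with multiplicity.

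\subsubsection*{The ideal of a factor}
Choose any non-binomial irreducible factors $f_j$ of the $F_j$. Let $\fp\subset\mathcal S$ be the prime ideal of all $G$ such that $f_j\mid G_j$ for almost all $j$. We show that
\begin{equation}\label{ideal}
\fp=F\mathcal S .
\end{equation}

Take $Y$ as above. Let $Y_0$ be the subgroup of all $a\in Y$ such that $\|a_j\|_{f_j}/|\Delta(f_j)|$ is bounded for almost all $j$. The ideal $\fp\cap\K[Y]$ is spanned by minimal linear relations among monomials. These are circuits on $C_{f_j}$ for almost all $j$. So \eqref{BM} shows that this ideal is generated by $\fp_0=\fp\cap\K[Y_0]$.

Let $Y_0$ have rank $l$, fix a basis, and suppose that $\fp_0$ has height at least two. The monomials with exponents in $\{0,\dots,H\}^l$ then span a space of dimension $O(H^{l-2})$ modulo $\fp_0$. Let $w_j=\|(1,0)\|_{f_j}$, the width of $f_j$ in $y$. By \eqref{strip}, the $y$-exponents of these monomials are $O(Hw_j)$.

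By the box principle, at least a constant times $H^{l-1}$ of them have $y$-exponents in one interval of length $w_j/2$, for almost all $j$. For large $H$ these monomials are dependent modulo $\fp_0$. This gives a nonzero multiple of $f_j$ of smaller width than $f_j$, which is absurd.

So $\fp_0$ has height one and is principal. Then $\fp\cap\K[Y]$ is principal, and it contains the irreducible element $F$. This proves \eqref{ideal}.

\subsubsection*{Conclusion}
A multiple of $F$ supported in $\cA$ is a scalar multiple of $F$. So \eqref{ideal} shows that, for almost all $j$, the monomials of $F_j$ form a circuit on $C_{f_j}$ and $f_j\nmid\theta_xF_j$. In particular $f_j$ is a simple factor.

Any nonzero $G\in\mathcal S$ can be written as $F^lG'$ with $G'\notin F\mathcal S$. Then $v_{f_j}(G_j)=l$ for almost all $j$, and $l$ does not depend on the choice of the $f_j$.

These statements hold for every choice of the sequences $f_j$ and $G_j$. Hence almost all $F_j$ satisfy the hypotheses of Lemma \ref{l4} and violate its conclusion. \qed

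\subsection{Proof of Theorem \ref{t1}}
Put $\nu=\lambda+\rho$ and $\chi=\xi(e^{-\lambda}\Char V(\lambda))$. Let $R'$ be the intersection of $R$ with a subspace, and let $W'$ be its Weyl group. Grouping the Weyl numerator by cosets of $W'$ gives
\begin{equation}\label{weyl}
\chi\cdot\prod_{\alpha\in R^+\setminus R'}(1-e^{-\xi\alpha})=\sum_{w\in W'\backslash W}\pm\,e^{\xi(w\nu-\nu)}\,\chi'_w .
\end{equation}
Here $w$ is the representative with $w\nu$ dominant for $R'\cap R^+$. The polynomial $\chi'_w\in\Z[\xi(\Z R')]$ is the image of a normalized irreducible character for $R'$. By Weyl's dimension formula, $\chi'_w(1)$ is a positive divisor of the product of the $n_\alpha$ with $w\alpha\in R'$.

First take $R'=R\cap\ker\xi$. Then each $\chi'_w$ is a nonzero constant. The exponents in \eqref{weyl} are the images of the points $\xi w-\xi\in\Hom(P,X)$ under the map $\varphi(L)=L\nu$. They span the real image of $\xi$, so they are not collinear. If $\lambda$ is $b$-generic, $\varphi$ kills no nonzero matrix with entries in $[-b,b]$.

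By Propositions \ref{p1} and \ref{p2}, for suitable $b$ the right side of \eqref{weyl} has exactly one non-binomial irreducible factor $f$. The same then holds for $\chi$. Being unique, $f$ is Galois stable, so we may take it primitive in $\Z[X]$. Then $u=\chi/f$ lies in $\Z[X]$.

The Newton polytope of $\chi$ is a projection of the weight polytope of $V(\lambda)$, so its edges are parallel to restricted roots. Each binomial factor is parallel to an edge. Grouping the binomials by direction gives $u=\prod u_\gamma(e^\gamma)$ up to a monomial, with $u_\gamma\in\Z[z]$ and at most $|R^+|$ factors.

It remains to show that $u_\gamma(1)$ divides $\Gamma(\lambda)$. Take $R'=\{\alpha:\xi\alpha\in\R\gamma\}$. The maps $\xi w$ are distinct modulo $\R\gamma$ for distinct cosets $W'w$. So, after enlarging $b$, the summands in \eqref{weyl} are supported on distinct cosets of $\Z\gamma$. Therefore $u_\gamma(e^\gamma)$ divides each $\chi'_w$. Consequently
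$$u_\gamma(1)\quad\text{divides}\prod_{\alpha\in R^+,\ w\alpha\in R'}n_\alpha\qquad\text{for every }w\in W .$$

Fix a prime $p$, and choose $\beta\in R^+$ with $n_\beta$ divisible by the highest power of $p$. The set $R'$ spans a proper subspace, since $\xi$ has rank at least two. So $w\beta\notin R'$ for some $w$, and $u_\gamma(1)$ divides $\prod_{\alpha\ne\beta}n_\alpha$. This product contains the same power of $p$ as $\prod_{\alpha\ne\beta}\gcd(n_\alpha,n_\beta)$, which divides $\Gamma(\lambda)$. \qed

\subsection{Proof of Theorem \ref{t2}}
Suppose that $V(\lambda)\res_\g\cong A\otimes B$. The factor $f$ of Theorem \ref{t1} divides one of the two characters, say $\Char A$. Then $\Char B$ divides $u$ in $\Z[X]$. This proves (1). Since $\dim B$ also divides $\dim V(\lambda)$, the first assertion of (2) follows.

For the densities, let $\lambda=k_0\lambda'$, where the labels of $\lambda'$ lie in $[0,T]$. Distinct positive roots $\alpha,\beta$ give independent linear forms $n_\alpha,n_\beta$ in $\lambda+\rho$. Let $m$ be coprime to $k_0$. Fix all labels except two in which these forms are independent. The congruences $n_\alpha\equiv n_\beta\equiv0\pmod m$ then have a bounded number of solutions modulo $m$. So they hold for $O((T/m+1)^2T^{r-2})$ weights $\lambda'$, and only $m=O(k_0T)$ can occur.

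Summing over $m>y$, we find that the proportion of $\lambda'$ for which some such $m$ divides two of the $n_\alpha$ is at most
\begin{equation}\label{sieve}
c/y+o(1)\qquad(T\to\infty),
\end{equation}
with $c$ independent of $k_0$. Non-generic weights have density zero. So (3) follows from (1) and the case $k_0=1$ of \eqref{sieve}.

For (2), take $y$ larger than $c$ and than all the heights $\rho(\alpha^\vee)$. Put $k_0=y!\prod_{\alpha\in R^+}\rho(\alpha^\vee)$. Then
$$\dim V(\lambda)=\prod_{\alpha\in R^+}\frac{n_\alpha}{\rho(\alpha^\vee)}\equiv1\pmod{y!}.$$
So every prime dividing $\dim V(\lambda)$ exceeds $y$ and is coprime to $k_0$. By \eqref{sieve}, for a positive proportion of the $\lambda'$ no such prime divides $\Gamma(\lambda)$. \qed

\subsection{Proof of Theorem \ref{t3}}
The density statement is proved as in Theorem \ref{t2}(2), using $r+1$ labels and the finitely many roots supported on proper subdiagrams.

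We may assume that $\g=\ft$ has dimension two. Indeed, let $s=\dim\ft$. Fix $2s-1$ rational vectors of $\ft$, any $s$ of them independent, and put each in a rational plane. If $A$ and $B$ both have two distinct $\ft$-weights, then one of these vectors separates both pairs.

Extend $\xi$ by $\xi\delta=0$, and call an affine root \emph{live} if its image is nonzero. Each live root $\beta$ defines a line
$$\ell_\beta=\{x\in\ft_\R:\beta(d+x)=0\}.$$
These lines cut the plane into vertices, open segments and regions.

\subsubsection*{Top eigenspaces}
For $x\in\ft_\R$, the element $d+x$ lies in the interior of the Tits cone. The roots vanishing on it form a finite root system $R_x=wR_I$, where $w$ is in the affine Weyl group and $I$ is a proper subdiagram \cite[\S3.12, \S5.8]{Ka}. The top eigenspace $V_x$ of $d+x$ on $V(\Lambda)$ is $V_I(\Lambda)$ transported by $w$. It equals $A_x\otimes B_x$, the product of the top eigenspaces of the factors. We use the same symbols for the $\ft$-characters of these spaces.

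The three spaces are constant along a segment $\sigma$, and there we write $V_\sigma,A_\sigma,B_\sigma$. For $y$ near $x$, the spaces at $y$ are the top eigenspaces of $y-x$ on the spaces at $x$. On characters this is the passage to an initial form, which is multiplicative.

The character $V_x$ is a product of characters $\chi_{x,J}$, one for each irreducible component $J$ of $R_x$. Our hypotheses give the following.
\begin{enumerate}
\item[(a)] The integers $\chi_{x,J}(1)$ are pairwise coprime, since a common prime would divide both $\dim V_I(\Lambda)$ and $\Gamma(\Lambda)$.
\item[(b)] If $J$ contains a live root, then $\chi_{x,J}$ has at least two terms, since the labels are positive.
\item[(c)] If $\xi J$ has rank two, then $\chi_{x,J}=uf$ as in Theorem \ref{t1}, with $u(1)=\pm1$.
\end{enumerate}
For (c), note that only finitely many maps $\xi w$ occur, so a single $b$ serves for all. Also $u(1)$ divides both $\dim V_I(\Lambda)$ and a power of $\Gamma(\Lambda)$.

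\subsubsection*{Colours}
Call an irreducible $h\in\Z[X]$ \emph{heavy} if it has at least two terms and $|h(1)|>1$. A polynomial with nonnegative coefficients and at least two terms has a heavy factor.

Let $\beta$ be live, let $\sigma\subset\ell_\beta$ be a segment, and let $J$ be the component of $R_\sigma$ containing $\beta$. The \emph{colour} of $(\beta,\sigma)$ is the set of those $C\in\{A,B\}$ for which $C_\sigma$ is divisible by a heavy factor of $\chi_{\sigma,J}$. By (b) it is nonempty.

Let $x$ be an endpoint of $\sigma$, and let $\tilde J\supset J$ be the component of $R_x$ containing $\beta$. Take a heavy factor $h$ of $\chi_{\sigma,J}$. By (a) at $\sigma$, it does not divide the initial form of $\chi_{x,J'}$ for any component $J'\ne\tilde J$. So $h$ divides $C_\sigma$ exactly when it divides the initial form of a common irreducible factor of $C_x$ and $\chi_{x,\tilde J}$. There are two cases.

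\emph{Case 1: $\xi\tilde J$ has rank one.} Then all roots of $\tilde J$ vanish along $\ell_\beta$, so $\tilde J=J$. The factors of $\chi_{x,J}$ are their own initial forms. The colour consists of those $C$ for which $C_x$ has a heavy factor in common with $\chi_{x,J}$.

\emph{Case 2: $\xi\tilde J$ has rank two.} Write $\chi_{x,\tilde J}=uf$ as in (c). Each irreducible factor of $u$ is a one-variable polynomial with value $\pm1$ at $1$. Its initial form is itself or a single term, so it is not divisible by $h$. Hence $h$ divides the initial form of $f$. It follows that $f$ divides no other $\chi_{x,J'}$, so it occurs once in $V_x$. The colour consists of the unique $C$ with $f\mid C_x$.

In both cases the answer depends only on $x$ and $\tilde J$. So the colour is constant along $\ell_\beta$, and we may speak of the colour of $\beta$. By Case 2, two non-orthogonal live roots with non-parallel lines have the same colour.

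\subsubsection*{All colours agree}
At $x=0$ the root system is $R$ itself, which is irreducible and has image of rank two. By Case 2 all live roots of $R$ have the same one-element colour, say $\{A\}$.

Let $\beta+n\delta$ be any live root, with $\beta\in R$. The roots of $R$ not orthogonal to $\beta$ span $P_\R$. Indeed, a root outside their span is orthogonal to $\beta$, so its reflection permutes them. It is therefore orthogonal to all of them, and $R$ would be reducible. So one of these roots has an image not parallel to $\xi\beta$. Hence $\beta+n\delta$ also has colour $\{A\}$.

It follows that no $B_\sigma$ has a heavy factor, so each $B_\sigma$ has a single weight. The same holds on the regions, where there are no live roots. Thus the weight of $B_x$ is locally constant on the complement of the vertices, which is connected. Call this weight $(p_0,n_0)$, where $n_0$ is the eigenvalue of $d$. Every weight $(p,n)$ of $B$ satisfies
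$$n+p(x)\le n_0+p_0(x)$$
for a dense set of $x\in\ft_\R$. Hence $p=p_0$.

For the original $\g$, we have shown that one factor has a single $\ft$-weight. All root vectors of $\g$ then act on it by zero, so $\g$ acts by scalars. \qed

\subsection{Proof of Theorem \ref{t4}}
Let $V(\Lambda)\res\cong A\otimes B$ with $A$ finite-dimensional. We show that the character of the top degree part of $A$ is a product of binomials and a unit.

Write characters as functions of $t\in\Hom(X,\C^*)$ and of a variable $q$ recording the depth below the top degree. Fix $0<q<1$. The character $\chi(t,q)$ of $V(\Lambda)$ is a nonzero holomorphic function of $t$ \cite[\S10.6, \S12.7]{Ka}. The character of $B$ converges too, since up to a monomial it is dominated by $\chi$ term by term. So $\chi(\cdot,q)$ vanishes wherever $\Char A(\cdot,q)$ does. By invariance under the affine Weyl group, the zero set of $\chi(\cdot,q)$ is stable under $t\mapsto tq^\gamma$, for $\gamma$ in the lattice of coroots of $\gt$ intersected with $\ft$. This lattice has full rank in $\ft$.

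Suppose that $\Char A(\cdot,q)$ has a non-binomial irreducible factor $g$. Choose $\gamma$ in this lattice whose minimum on the Newton polytope of $g$ is attained exactly on an edge. The hypersurfaces $g(tq^{m\gamma})=0$, for $m\ge1$, are irreducible and distinct, and they lie in the zero set of $\chi(\cdot,q)$.

After scaling, their equations converge to the edge polynomial of $g$, which has a zero. By Hurwitz's theorem, all but finitely many of them meet a fixed compact set. This is impossible, since the components of an analytic hypersurface are locally finite.

So $\Char A(\cdot,q)$ is a product of binomials and a unit for every $q$. Among nonzero polynomials with exponents in a fixed finite set this is a closed condition. Letting $q\to0$ proves the assertion.

Now suppose that $V(\Lambda)\res$ is a tensor product of finite-dimensional graded representations. Its top degree part is the tensor product of their top degree parts, all but finitely many of which are trivial. So its character has only binomial factors. But this top part is $V(\lambda)\res_\g$, where $\lambda$ has the labels $\Lambda(\alpha_1^\vee),\dots,\Lambda(\alpha_r^\vee)$. If $\Lambda$ is $b$-generic then so is $\lambda$, and this contradicts Theorem \ref{t1}. \qed

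\end{document}
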